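\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Polar rotation identifies elliptic islands objectively in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polar rotation angle (PRA) of Farazmand and Haller is objective only in planar flows, and its connection with invariant tori has rested on numerical evidence. We introduce the geodesic PRA, which measures the least polar rotation accumulated along a path from a reference point. It depends only on the flow map and is objective in every dimension. We prove that its level sets lie within $O(1/\tau)$ of material tori that have accumulated a twist $\tau$, for arbitrary time dependence. They also lie within $O(1/t)$ of every Diophantine twist torus of a steady or time-periodic incompressible flow. In the plane, the same holds for the original PRA. These results cover islands on which the Lagrangian-averaged vorticity deviation is constant. Conversely, we show that the total variation of the polar rotation over a region grows at exactly the exponential rate of its mean stretching. For periodic flows on the two-torus, this rate is the topological entropy.
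\end{abstract}

\section{Introduction}

An elliptic island is a region in which nested material surfaces slide past each other without filamenting. In steady and time-periodic flows, these surfaces are invariant tori, such as those of Kolmogorov--Arnold--Moser (KAM) theory. In aperiodic flows, they drift and deform, and their trajectories need not recur. A diagnostic for such islands should therefore not rely on recurrence. It should also be objective, i.e., select the same trajectories for all observers.

Eulerian vortex criteria use the velocity field at a single instant and hence do not control the later shape of material surfaces. Lagrangian methods use trajectories instead; see \cite{compare} for a comparison. Several of them define coherence by a variational principle for stretching or leakage \cite{HBV,Froyland,KK}. Others average observables along trajectories \cite{MW}. Suitably weighted averages converge very fast on Diophantine tori \cite{DY}, but this convergence relies on quasiperiodicity.

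Rotation-based methods form a third group. Ruelle \cite{Ruelle} used the polar decomposition of the flow gradient to define an asymptotic rotation number. Farazmand and Haller \cite{FH} proposed the finite-time polar rotation angle (PRA) as a diagnostic for elliptic islands. They proved that its level sets are objective in two dimensions. They also observed numerically that these sets trace tori and become noisy in chaotic regions. They left the objective detection of higher-dimensional islands open.

The standard answer to that problem is the Lagrangian-averaged vorticity deviation (LAVD) \cite{LAVD}, which is built on Haller's dynamic polar decomposition \cite{DPD}. The LAVD is objective in two and three dimensions, and related measures are available for sparse trajectory data \cite{TRA,rel}. To our knowledge, however, none of these rotation diagnostics has been proved to converge to the tori of a general island. Large LAVD values need not indicate material coherence \cite{BV}. Moreover, the LAVD is constant on any island of uniform vorticity.

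Here we construct an objective diagnostic from polar rotation and prove that it locates the tori. We first show that no pointwise function of the flow gradient can measure rotation objectively in dimension three or higher. We therefore measure how the rotation changes from point to point. Our main result, Theorem~\ref{thm:main}, shows that the level sets of the resulting field converge to the tori of twisting islands at an explicit rate. It needs no recurrence, non-resonance, convexity or incompressibility. Corollaries treat KAM tori of non-integrable flows and vortex centers. Theorem~\ref{thm:rate} is a converse: the polar rotation varies exponentially fast over a region exactly when the mean stretching of that region is exponential.

\section{Preliminaries}

\subsection{Set-up}

Let $u$ be a smooth velocity field, and let $F=F_{t_0}^t$ be the flow map of
\begin{equation}
\dot x=u(x,t),\qquad x\in\R^n,\quad n\ge2,
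\end{equation}
on a connected open set $D$ of initial conditions. A quantity is objective if its value on each trajectory is unchanged by the observer changes
\begin{equation}\label{eq:frame}
x=Q(t)y+b(t),\qquad Q(t)\in SO(n).
\end{equation}
We write $\T^m=\R^m/2\pi\mathbb Z^m$, and use $\|\cdot\|$ for operator norms.

\subsection{Polar decomposition}

The matrix $A=\nabla F$ has singular values $0<\sigma_1\le\dots\le\sigma_n$ and orthonormal singular vectors with $A\xi_i=\sigma_i\eta_i$. Its polar decomposition is
\[
A=RU,\qquad R=\Pi(A)=\sum_i\eta_i\xi_i^\top,\qquad U=\sum_i\sigma_i\xi_i\xi_i^\top .
\]
The map $\Pi:GL^+(n)\to SO(n)$ is smooth and semi-algebraic. For $n=2,3$, the PRA is the angle $\theta$ of the rotation $R$. In the plane, we take $\theta$ to be real-valued by following it continuously in time from $\theta=0$ at $t=t_0$.

Along a curve $A(s)$, the matrix $\Omega=R^\top R'$ is skew-symmetric, and $U'=R^\top A'-\Omega U$ is symmetric. This gives the classical identities
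\begin{equation}\label{eq:sylv}
\Omega U+U\Omega=R^\top A'-A'^\top R,\qquad
\ip{\xi_i}{\Omega\xi_j}=\frac{\ip{\eta_i}{A'\xi_j}-\ip{\eta_j}{A'\xi_i}}{\sigma_i+\sigma_j}.
\end{equation}
We set $|R'|^2=\frac12\tr(\Omega^\top\Omega)$, so that $\|R'\|\le|R'|$. For $n=2,3$, the number $|R'|$ is the angular speed of $R(s)$.

\section{Geodesic polar rotation angle}

If $Q(t_0)=\Id$, then \eqref{eq:frame} replaces $\nabla F$ by $Q(t)^\top\nabla F$. A diagnostic $g(\nabla F)$ with objective connected level sets should thus have the following property:
\begin{equation}\label{eq:ptwise}
g(A(s))\text{ is constant in }s\ \Longrightarrow\ g(QA(s))\text{ is constant in }s,
\end{equation}
for all smooth curves $A(s)$ and all $Q\in SO(n)$. The planar PRA has this property. In higher dimensions, only measures of stretch do.

\begin{prop}\label{prop:nogo}
Let $n\ge3$, and let $g$ be a smooth function on $GL^+(n)$, with values in $\R$ or $\T^1$, that satisfies \eqref{eq:ptwise}. Then $g(RU)=g(U)$ for all $R$ and $U$.
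\end{prop}

\begin{proof}
Suppose that $h(Q)=g(QU)$ is not constant on $SO(n)$. By Sard's theorem, some level set of $h$ has a component $\Sigma$ that is a compact connected hypersurface. Take $Q_0\in\Sigma$ and put $Y=Q_0^{-1}\Sigma$. By \eqref{eq:ptwise}, $h$ is constant on every translate $QY$. For $q\in Y$, the connected set $Q_0qY$ meets $\Sigma$ and hence lies in $\Sigma$. Thus $qY\subset Y$. A compact subsemigroup of a group is a subgroup, so $Y$ is a connected closed subgroup of codimension one. Then $SO(n)/Y$ is a circle, and $\pi_1(SO(n))$ maps onto $\mathbb Z$. This is impossible, since $\pi_1(SO(n))$ is finite.
\end{proof}

We therefore compare the rotations of neighboring material elements.

\begin{defn}
Fix an inverse length $\varepsilon>0$. The \emph{polar length} of a piecewise $C^1$ path $\gamma$ in $D$ is
\[
P(\gamma)=\int\sqrt{|(R\circ\gamma)'|^2+\varepsilon^2|\gamma'|^2}\;ds .
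\]
Let $d(x,y)$ be the infimum of $P$ over paths from $x$ to $y$. The \emph{geodesic PRA} relative to a point $x_*\in D$ is $\Theta(x)=d(x_*,x)$.
\end{defn}

The term containing $\varepsilon$ makes $d$ a Riemannian distance. For $n=2$ and $\varepsilon=0$, we would have $P=\int|d\theta|$, and $\Theta$ would be constant on each regular PRA contour. In this sense, $\Theta$ extends the construction of \cite{FH}.

\begin{prop}\label{prop:obj}
The quantities $P$, $d$ and $\Theta$ are objective in every dimension.
\end{prop}

\begin{proof}
In the new frame, the flow gradient is $Q(t)^\top AQ(t_0)$. By uniqueness of the polar decomposition, its rotation factor is $Q(t)^\top RQ(t_0)$. The two outer factors do not depend on position, so $|(R\circ\gamma)'|$ is unchanged. So is $|\gamma'|$.
\end{proof}

\section{Computing the geodesic PRA}

Define the symmetric tensor $G$ by $\ip e{Ge}=|\partial_eR|^2$, and put $|\nabla R|=\sqrt{\tr G}$. This is the metric associated with $R^\top\nabla R$, known in continuum mechanics as the wryness tensor. By \eqref{eq:sylv},
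\[
\ip e{Ge}=\sum_{i<j}\left(\frac{\ip{\eta_i}{(\partial_eA)\xi_j}-\ip{\eta_j}{(\partial_eA)\xi_i}}{\sigma_i+\sigma_j}\right)^2 .
\]
The second derivatives of $F$ can be avoided by using differences. For $n=2,3$, the angle $\vartheta$ of the relative rotation $R(x)^\top R(y)$ satisfies
\[
2\cos\vartheta=2-n+\sum_{i,j}\ip{\xi_i(x)}{\xi_j(y)}\ip{\eta_i(x)}{\eta_j(y)},
\]
and $\vartheta(x,x+he)/|h|\to|\partial_eR|$ as $h\to0$.

The function $\Theta$ is the distance from $x_*$ in the metric $G+\varepsilon^2\Id$. It therefore satisfies the eikonal equation
\[
\ip{\nabla\Theta}{(G+\varepsilon^2\Id)^{-1}\nabla\Theta}=1
\]
almost everywhere. This metric becomes strongly anisotropic inside an island, which calls for a solver such as that of \cite{Mirebeau}.

\section{Polar LCS}

\begin{defn}
A \emph{polar Lagrangian coherent structure} (polar LCS) is a material set whose initial position is compact, encloses a bounded open region, and is a union of connected components of a level set of $\Theta$.
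\end{defn}

Polar LCSs are objective by Proposition~\ref{prop:obj}. To state what they detect, we need a description of an island that does not refer to any diagnostic.

\begin{defn}\label{def:layer}
Let $K\ge1$ and $\tau>0$. A set $L=\Phi_0([a,b]\times\T^{n-1})\subset D$ is a \emph{$(K,\tau)$-layer} if
\begin{equation}\label{eq:layer}
F(\Phi_0(I,\phi))=\Phi_1(I,\phi+\Lambda(I))
\end{equation}
for $C^2$ embeddings $\Phi_0,\Phi_1:[a,b]\times\T^{n-1}\to\R^n$ and a $C^2$ map $\Lambda:[a,b]\to\R^{n-1}$ satisfying
\[
\|\nabla\Phi_i\|,\ \|(\nabla\Phi_i)^{-1}\|,\ \|\nabla^2\Phi_i\|\le K,\qquad
\tau\le|\Lambda'|\le K\tau,\qquad|\Lambda''|\le K\tau .
\]
Its tori are the sets $T_I=\Phi_0(\{I\}\times\T^{n-1})$.
\end{defn}

Here $K$ bounds the distortion of the tori, and $\tau$ measures how far they have slid past each other. For an integrable flow with frequency vector $\omega(I)$, we have $\Lambda=(t-t_0)\omega$. Thus $\tau$ is proportional to $t-t_0$ wherever $\omega'\ne0$. In general, $\Phi_1$ is unrelated to $\Phi_0$, and nothing is assumed about intermediate times.

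Each $T_I$ separates $\R^n$. Given $x_*\notin L$, we orient the label $I$ so that it increases away from $x_*$.

\begin{thm}\label{thm:main}
There is a constant $C=C(n,K,\varepsilon)$ with the following properties. Let $L$ be a $(K,\tau)$-layer with $\tau\ge C$, and let $x_*\in D\setminus L$.
\begin{enumerate}
\item[(1)] For all $x\in T_I$ and $x'\in T_{I'}$ with $I\le I'$,
\begin{equation}\label{eq:main}
\frac{\tau(I'-I)}{C}-C\ \le\ \Theta(x')-\Theta(x)\ \le\ C\tau(I'-I)+C .
\end{equation}
\item[(2)] Put $\delta=2C^2/\tau$, and let $x\in T_I$ with $[I-\delta,I+\delta]\subset[a,b]$. Then
\[
\Sigma=\{y\in L:\Theta(y)=\Theta(x)\}
\]
is the initial position of a polar LCS that separates $T_{I-\delta}$ from $T_{I+\delta}$. In the Hausdorff distance,
\[
\operatorname{dist}(\Sigma,T_I)\le K\delta,\qquad \operatorname{dist}(F(\Sigma),F(T_I))\le K\delta .
\]
\item[(3)] For $n=2$, the inequalities \eqref{eq:main} also hold with $\Theta$ replaced by $\theta$ or by $-\theta$. The level sets of the original PRA then have the separation and distance properties in (2).
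\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The reason is as follows. Under strong shear, $R$ maps the initial normal of a torus almost exactly to the final shear direction. Along a torus, this direction changes at a bounded rate. Across the tori, it is carried a distance of order $\tau$ along a bounded surface, and so it must keep turning. Part (3) is a finite-time counterpart of the fact that Ruelle's rotation number on a closed invariant curve is the rate at which trajectories go around it.

A non-integrable flow need not have a continuous family of invariant tori. The constant in Theorem~\ref{thm:main}, however, is independent of the thickness of the layer. This allows us to treat a single torus.

Let $u$ be divergence-free, and either steady or $T$-periodic in time. Consider a smooth invariant $(n-1)$-torus, correspondingly steady or $T$-periodic, on which the motion is smoothly conjugate to $\dot\phi=\omega_0$. Put $\hat\omega=\omega_0$ in the steady case and $\hat\omega=(\omega_0,2\pi/T)$ in the periodic case. The torus is \emph{Diophantine} if $|\ip k{\hat\omega}|\ge c|k|^{-m}$ for some $c,m>0$ and all integer vectors $k\neq0$. As we recall in Appendix~\ref{app:kam}, there are then coordinates near the torus in which
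\begin{equation}\label{eq:nf}
\dot I=O(I^{10}),\qquad\dot\phi=\omega(I)+O(I^{10}).
\end{equation}
It is a \emph{twist torus} if $\omega'(0)\ne0$.

\begin{cor}\label{cor:kam}
Let $\mathcal T\subset D$ be the initial position of a Diophantine twist torus, and let $x_*\in D\setminus\mathcal T$. For all large $t$, every point of $\mathcal T$ lies on a polar LCS whose initial and final positions are within Hausdorff distance $O(1/(t-t_0))$ of $\mathcal T$ and $F(\mathcal T)$, respectively. For $n=2$, the same holds for level sets of the PRA.
\end{cor}

\begin{proof}
See Appendix~\ref{app:kam}.
\end{proof}

The geodesic PRA also locates vortex centers. Suppose that a compact island in $D$ is bounded by $T_a$ and consists of nested tori $T_I$, $a\le I<b$, together with a core $\Gamma$. The core is the intersection of the closed regions bounded by these tori.

\begin{cor}
Assume that for each $b'<b$, the tori with $I\le b'$ form a $(K,\tau)$-layer, with $K$ independent of $t$ and $\tau\to\infty$ as $t\to\infty$. If $x_*$ lies outside the island, then the points at which $\Theta$ attains its maximum over the island accumulate only on $\Gamma$.
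\end{cor}

\begin{proof}
Fix $I_1<I_2<b$. Once $\tau(I_2-I_1)>C^2$, inequality \eqref{eq:main} shows that $\Theta$ is larger on $T_{I_2}$ than on every $T_I$ with $I\le I_1$. The maximum points are then enclosed by $T_{I_1}$, and $I_1<b$ is arbitrary.
\end{proof}

\section{Polar rotation in chaotic regions}

Inside a layer, $|\nabla R|\le C\tau$ by \eqref{eq:Rdot} below. We now ask whether a strongly mixing region could show a similarly regular rotation field. For a bounded convex open set $B$ with $\overline B\subset D$, define the total variation of the rotation and the total stretching by
\[
V(t)=\int_B|\nabla R|\,dx,\qquad S(t)=\int_B\|\nabla F\|\,dx .
\]
Both are objective. Let $\rho(t)$ be the radius of the smallest ball containing $F(B)$.

That small strain forces nearly constant rotation is a classical theme \cite{John}. We need an estimate in the opposite direction, valid for large strain.

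\begin{prop}\label{prop:ibp}
For every flow,
\begin{equation}\label{eq:ibp}
S(t)\le\int_B\tr U\,dx\le\rho(t)\left(|\partial B|+\sqrt n\,V(t)\right).
\end{equation}
Further, let $\gamma$ be a closed $C^2$ curve with arclength $s$ and total curvature $k_\gamma$. If $F(\gamma)$ lies in a ball of radius $\rho_\gamma$, then
\begin{equation}\label{eq:curve}
\operatorname{length}(F(\gamma))^2\le\rho_\gamma\left(k_\gamma+\int_\gamma|\partial_sR|\,ds\right)\int_\gamma\|\nabla F\|\,ds .
\end{equation}
\end{prop}

\begin{proof}
Let $c$ be the center of the relevant ball, and let $e_j$ be the standard basis vectors. Since $\tr U=\sum_j\ip{Re_j}{\partial_j(F-c)}$, the divergence theorem gives
\[
\int_B\tr U=\int_{\partial B}\ip{R\nu_B}{F-c}-\int_B\Big\langle\sum_j(\partial_jR)e_j,\,F-c\Big\rangle,
\]
with $\nu_B$ the outer unit normal. This proves \eqref{eq:ibp}.

For the unit tangent $e$ of $\gamma$, we have $\ip{Ue}e=\ip{\partial_s(F-c)}{Re}$. Integration by parts gives $\int_\gamma\ip{Ue}e\le\rho_\gamma(k_\gamma+\int_\gamma|\partial_sR|)$. Now use $|\partial_sF|^2=|Ue|^2\le\|U\|\ip{Ue}e$ and the Cauchy--Schwarz inequality.
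\end{proof}

Equality holds in \eqref{eq:curve} for a circle under a similarity. On a convex PRA contour in the plane, the bracket equals $2\pi$. In a bounded flow domain, the advected length of such a contour is therefore at most a constant times the \emph{square root} of $\int_\gamma\|\nabla F\|\,ds$.

On the exponential scale, \eqref{eq:ibp} can be reversed.

\begin{thm}\label{thm:rate}
Suppose that every spatial derivative of $u$ of order at least one is bounded on $\R^n\times[t_0,\infty)$. Then, for every $\beta>0$, there is a constant $C$ such that
\begin{equation}\label{eq:upper}
V(t)\le Ce^{\beta(t-t_0)}\sup_{t_0\le s\le t}\,(1+S(s)).
\end{equation}
If, in addition, $\rho(t)$ grows subexponentially, as it does for bounded $u$, then
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}\frac{\log(1+V(t))}t=\limsup_{t\to\infty}\frac{\log(1+S(t))}t .
\end{equation}
If the right-hand side is a limit, then so is the left-hand side.
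\end{thm}

\begin{proof}
See Appendix~\ref{app:rate} for \eqref{eq:upper}. The other statements follow from \eqref{eq:ibp} and \eqref{eq:upper}.
\end{proof}

In particular, if a positive-volume set of trajectories from $B$ has Lyapunov exponent at least $\lambda>0$, then Fatou's lemma shows that $V$ grows at rate at least $\lambda$. This proves, in an integrated sense, that chaos must produce the small-scale variations seen in \cite{FH}.

\begin{cor}\label{cor:ent}
Under all the assumptions of Theorem~\ref{thm:rate}, let $u$ have period one in time. Suppose that its period map descends to a diffeomorphism $f$ of $\T^n$, and take $B=(0,2\pi)^n$. For $n=2$, the topological entropy of $f$ is
\[
h_{\rm top}(f)=\lim_{t\to\infty}\frac1t\log\Big(1+\int_B|\nabla\theta|\,dx\Big).
\]
For $n=3$, suppose that the backward flow satisfies the same assumptions, and let $V^-$ be its total variation over an interval of the same length. Then $h_{\rm top}(f)=\lim t^{-1}\log(1+V+V^-)$.
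\end{cor}

\begin{proof}
Kozlovski \cite{Koz} proved that a $C^\infty$ map of a closed Riemannian manifold satisfies
\[
h_{\rm top}(f)=\lim_{k\to\infty}\frac1k\log\int\max_j\|{\wedge^j}\nabla f^k\|\,dx .
\]
The term $j=n$ integrates to the volume of $\T^n$, and the term $j=1$ integrates to $S(t_0+k)$. For $n=3$, we have $\|{\wedge^2}A\|=\det A\,\|A^{-1}\|$. By a change of variables, the term $j=2$ then integrates to the total stretching of the backward flow. Within one period, $S$ changes by a bounded factor. The claims now follow from \eqref{eq:ibp} and \eqref{eq:upper}.
\end{proof}

By the coarea formula, the mean length of the planar PRA contours thus grows at precisely the rate $h_{\rm top}(f)$.

\section{Examples}

All examples below are analytic. We recall from \cite{LAVD} that
\[
\mathrm{LAVD}(x)=\int_{t_0}^t\big|\zeta(F_{t_0}^s(x),s)-\bar\zeta(s)\big|\,ds,
\]
where $\zeta$ is the vorticity and $\bar\zeta$ is its spatial mean.

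\subsection{An island of uniform vorticity}

Let $u=(-\partial_y\mathcal H,\partial_x\mathcal H)$, where
\[
\mathcal H=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3 .
\]
The vorticity is $\Delta\mathcal H=2$, so $u$ is a steady Navier--Stokes solution. Its LAVD is constant in space for every $t$.

The origin is nevertheless surrounded by closed streamlines, with $0<\mathcal H<1/6$. Their period is analytic in $\mathcal H$. It tends to $2\pi$ at the origin and to infinity at the separatrix, so its critical points are isolated. Every compact band of streamlines that avoids these critical levels is a $(K,\tau)$-layer, with $K$ fixed and $\tau$ proportional to $t-t_0$. Both $\Theta$ and $\theta$ recover these streamlines with error $O(1/(t-t_0))$.

\subsection{Vortex ring}

Consider the steady field induced by a fixed circular vortex filament centered on the $z$ axis. Near the filament, the streamlines are closed meridional curves that sweep out nested tori. Their period is analytic in the stream function and tends to zero at the filament. Hence, away from isolated levels, these tori form layers with $\Lambda=(t-t_0)(\omega(I),0)$. Theorem~\ref{thm:main} shows that $\Theta$ recovers them in every frame, although every torus is resonant.

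Both earlier diagnostics fail here. The flow is irrotational off the filament, so the LAVD is constant throughout each layer. As for the PRA, axisymmetry makes $R$ a rotation by some angle $\theta$ about the azimuthal vector $(-\sin\alpha,\cos\alpha,0)$, where $\alpha$ is the azimuth. Take an observer with $Q(t_0)=\Id$ and $Q(t)=\operatorname{diag}(1,-1,-1)$. This observer measures an angle $\tilde\theta$ with
\[
\cos\tilde\theta=\tfrac12\big(\tr(Q(t)^\top R)-1\big)=(1-\cos\theta)\sin^2\alpha-1 .
\]
Thus $\tilde\theta=\pi$ on the whole cross-section $y=0$ of the layer. The level set $\tilde\theta=\pi$ cuts across all the tori, while no other level set can separate two of them. This holds however large $t$ is.

\subsection{Aperiodic islands}

Let $Z_t$ be any smooth family of diffeomorphisms such that the first and second spatial derivatives of $Z_t$ and $Z_t^{-1}$ are uniformly bounded. Replace either flow above by $Z_t\circ F_{t_0}^t\circ Z_{t_0}^{-1}$. The island may now drift, tumble and change shape in an arbitrary, non-recurrent way. Relation \eqref{eq:layer} persists, with $\Phi_0$ and $\Phi_1$ replaced by $Z_{t_0}\circ\Phi_0$ and $Z_t\circ\Phi_1$. The error of the geodesic PRA remains $O(1/(t-t_0))$.

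\subsection{Standard map and ABC flow}

The standard map is the period map of a smooth incompressible planar flow that alternates two shears. For this flow, $\rho(t)=O(t^2)$. Corollary~\ref{cor:kam} shows that PRA contours converge to every Diophantine twist circle around its elliptic fixed point. Corollary~\ref{cor:ent} shows that their mean length over the torus grows at the rate of the topological entropy. The ABC flow is bounded and spatially periodic, so Theorem~\ref{thm:rate} and the three-dimensional part of Corollary~\ref{cor:ent} apply to it.

\section{Conclusions}

Polar rotation yields an objective diagnostic for elliptic islands in every dimension, once it is compared between neighboring material elements. The level sets of the geodesic PRA converge to the tori of twisting islands under arbitrary time dependence. They also converge to Diophantine twist tori of non-integrable flows. This includes islands that the LAVD and the three-dimensional PRA both miss. In chaotic regions, the variation of the same rotation field grows at exactly the rate of the mean stretching.

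These results have limits. Convergence is in the Hausdorff distance, and we do not claim that the level sets of $\Theta$ are smooth. Twist is needed, and our proof for $n\ge3$ uses $\varepsilon>0$. That proof also uses two properties of compact tori in $\R^n$: they separate space, and curves that run along them must turn. For tubes that wrap around a periodic domain, such as those of the ABC flow, the turning property would have to be checked separately. Finally, $\Theta$ requires a resolved flow gradient and an anisotropic distance computation. We have not tested its numerical cost.

\begin{appendices}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Constants in this appendix depend only on $n$, $K$ and $\varepsilon$. We take $\tau$ larger than such a constant.

\textbf{Step 1: The rotation under strong shear.}
Put $\psi=\phi+\Lambda(I)$, $A_0=\nabla\Phi_0(I,\phi)$ and $A_1=\nabla\Phi_1(I,\psi)$. Let $e$ be the unit vector in the $I$ direction. Regard $v=\Lambda'/|\Lambda'|$ as a vector with zero $I$ component. Differentiating \eqref{eq:layer} gives
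\[
A=A_1(\Id+|\Lambda'|\,ve^\top)A_0^{-1}=A_*+\mu\,w\nu^\top,
\]
where
\[
A_*=A_1A_0^{-1},\quad \nu=\frac{A_0^{-\top}e}{|A_0^{-\top}e|},\quad w=\frac{A_1v}{|A_1v|},\quad\mu=|\Lambda'|\,|A_1v|\,|A_0^{-\top}e| .
\]
We have $\|A_*\|,\|A_*^{-1}\|\le K^2$ and $\tau/K^2\le\mu\le K^3\tau$. Both $A-A_*$ and $A^{-1}-A_*^{-1}$ have rank one. The min-max principle and the triangle inequality therefore give
\begin{equation}\label{eq:sv}
\sigma_{n-1}\le K^2,\qquad\sigma_2\ge K^{-2},\qquad\sigma_n\ge\mu-K^2 .
\end{equation}
For $j<n$, it follows that
\begin{equation}\label{eq:align}
\mu|\ip\nu{\xi_j}|=|(A-A_*)\xi_j|\le2K^2,\qquad
\mu|\ip w{\eta_j}|=|(A-A_*)^\top\eta_j|\le2K^2 .
\end{equation}
With a suitable choice of sign, $\xi_n=\nu+O(1/\tau)$. Then $\sigma_n\eta_n=A\xi_n=\mu w+O(1)$, so $\eta_n=w+O(1/\tau)$. Since $R\xi_n=\eta_n$, we obtain
\begin{equation}\label{eq:Rnu}
|R\nu-w|\le C/\tau .
\end{equation}

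\textbf{Step 2: Upper bound.}
Along a path $(I(s),\phi(s))$, put $q=\tau|dI/ds|+|d\phi/ds|$. Definition~\ref{def:layer} implies
\[
\|A_*'\|+|w'|+|\nu'|+|\mu'|/\mu\le Cq .
\]
We insert $A'=A_*'+\mu'w\nu^\top+\mu w'\nu^\top+\mu w\nu'^\top$ into \eqref{eq:sylv}, with $i\ne j$. If one index equals $n$, the numerator is $O(\tau q)$ and the denominator is at least $\tau/C$. If both indices are smaller than $n$, the numerator is $O(q)$ by \eqref{eq:align}, and the denominator is at least $K^{-2}$ by \eqref{eq:sv}. Hence
\begin{equation}\label{eq:Rdot}
|R'|\le C\big(\tau|dI/ds|+|d\phi/ds|\big).
\end{equation}
Join $x\in T_I$ to $x'\in T_{I'}$ by an arc in $T_I$ followed by a segment of constant $\phi$. This gives
\begin{equation}\label{eq:dup}
d(x,x')\le C(1+\tau|I'-I|),
\end{equation}
which implies the upper bound in \eqref{eq:main}.

\textbf{Step 3: The shear direction turns.}
Write $W(I,\psi,v)$ for the unit vector along $\nabla\Phi_1(I,\psi)v$. It is Lipschitz in all its arguments, with constant $C$. Put $H=4\pi K^2\sqrt{n-1}$. We claim that for all $I,\psi,v$, there is an $h\in[0,H]$ with
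\begin{equation}\label{eq:turn}
|W(I,\psi+hv,v)-W(I,\psi,v)|>1 .
\end{equation}
Otherwise, the curve $y(h)=\Phi_1(I,\psi+hv)$ would satisfy $\ip{y'(h)}{W(I,\psi,v)}\ge1/(2K)$ on $[0,H]$. Its endpoints would be at least $2\pi K\sqrt{n-1}$ apart. But it lies on a torus of diameter at most $\pi K\sqrt{n-1}$.

\textbf{Step 4: The cost of crossing a thin shell.}
Consider a path of polar length $p$ that goes from $T_J$ to $T_{J+H/\tau}$ and stays between them. Let it start at $(J,\phi_0)$, with corresponding values $\psi_0$, $v_0$ and $w_0$. Choose $h$ from \eqref{eq:turn} for $(J,\psi_0,v_0)$. Since $|\Lambda'(J)|\ge\tau$, the path contains a point $(I_1,\phi_1)$ with $I_1=J+h/|\Lambda'(J)|$. Let $w_1$ be the value of $w$ there.

The Euclidean length of the path is at most $p/\varepsilon$. Thus $\phi$, $\nu$ and $R$ change by at most $Cp$ along it, and \eqref{eq:Rnu} gives
\[
|w_1-w_0|\le C(p+1/\tau).
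\]
On the other hand, $|\Lambda''|\le K\tau$ gives
\[
\Lambda(I_1)=\Lambda(J)+hv_0+O(1/\tau),\qquad v(I_1)=v_0+O(1/\tau).
\]
Therefore $w_1=W(J,\psi_0+hv_0,v_0)+O(p+1/\tau)$. Comparison with \eqref{eq:turn} yields $1\le C(p+1/\tau)$. For large $\tau$, we conclude that $p\ge p_0$, where $p_0=p_0(n,K,\varepsilon)>0$.

\textbf{Step 5: Parts (1) and (2).}
By the Jordan--Brouwer theorem, any path from $x_*$ to $x'\in T_{I'}$ meets $T_I$ at some point $z$. By \eqref{eq:dup}, its portion up to $z$ has polar length at least $\Theta(z)\ge\Theta(x)-C$. The remaining portion crosses $\lfloor\tau(I'-I)/H\rfloor$ shells with disjoint interiors, each of the type treated in Step~4. Hence
\[
\Theta(x')\ge\Theta(x)-C+p_0\big(\tau(I'-I)/H-1\big),
\]
which completes the proof of (1).

By (1), $\Theta>\Theta(x)$ on the tori with $I'>I+\delta/2$, and $\Theta<\Theta(x)$ on those with $I'<I-\delta/2$. Thus $\Sigma$ is compact and lies in the shell $|I'-I|\le\delta/2$. In particular, it is both open and closed in the full level set. By continuity, it meets every path across the shell $|I'-I|\le\delta$.

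Apply this to the segments $\phi=\mathrm{const}$, whose images under $\Phi_0$ have speed at most $K$. This gives the first distance bound. The segments $\psi=\mathrm{const}$ and the map $\Phi_1$ give the second.

\textbf{Step 6: Part (3).}
For $n=2$, the derivative $\Lambda'$ has constant sign. Let $\alpha(I,\psi)$ be a continuous polar angle of $w$ on $[a,b]\times\R$. Its gradient is bounded. By Hopf's theorem on turning tangents, $\alpha(I,\psi+2\pi)=\alpha(I,\psi)+2\pi k$ with $k=\pm1$.

Along a segment of constant $\phi$ from $I$ to $I'$, the angle of $\nu$ changes by $O(|I'-I|)$. By \eqref{eq:Rnu}, the change in $\theta$ along this segment is therefore
\[
k\big(\Lambda(I')-\Lambda(I)\big)+O(1+|I'-I|).
\]
On each $T_I$, the oscillation of $\theta$ is bounded by \eqref{eq:Rdot}. Since $\tau\le|\Lambda'|\le K\tau$, inequality \eqref{eq:main} holds for $\theta$ or $-\theta$. The proof of (2) used only this inequality and continuity. \qed

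\section{Proof of Corollary \ref{cor:kam}}\label{app:kam}

We first derive \eqref{eq:nf} by the usual Birkhoff procedure. Start from tubular coordinates $(I,\phi)$ in which the torus is $I=0$. Let $\hat\phi$ denote $\phi$, together with the phase of the forcing in the periodic case. Put $\mathcal D=\ip{\hat\omega}{\partial_{\hat\phi}}$. By the Diophantine condition, $\mathcal Dh=g-\bar g$ has a smooth solution for every smooth $g$ with mean $\bar g$.

Write $\dot I=g(\hat\phi)I+O(I^2)$. Replacing $I$ by $e^{-h}I$ turns this into $\dot I=\bar gI+O(I^2)$. If $\bar g\ne0$, then $\dot I$ has a strict sign on $I=c$ for small $c>0$. The region $0\le I\le c$ would then strictly gain or lose volume over a period, contradicting incompressibility. Hence $\bar g=0$.

Suppose inductively that, for some $j\ge1$,
\[
\dot I=g_1(\hat\phi)I^{j+1}+O(I^{j+2}),\qquad\dot\phi=p(I)+g_2(\hat\phi)I^j+O(I^{j+1}),
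\]
where $p$ is a polynomial with $p(0)=\omega_0$. Solve $\mathcal Dh_i=g_i-\bar g_i$, and replace $(I,\phi)$ by $(I-h_1I^{j+1},\phi-h_2I^j)$. This replaces each $g_i$ by its mean. The volume argument again gives $\bar g_1=0$, which completes the induction step. Finitely many steps yield \eqref{eq:nf}. Denote the resulting steady or periodic chart by $\Psi_t(I,\phi)$.

Set $t_0=0$, fix $H_0>0$, and let $t\to\infty$. On $|I|\le2H_0/t$, the remainders in \eqref{eq:nf} are $O(t^{-8})$ in $C^2$. For times $s\in[0,t]$, introduce $\chi=\phi-s\omega(I)$. Composition with this change of variables costs a factor $O(t^2)$ in $C^2$. The term $s\omega'(I)\dot I$ in $\dot\chi$ costs a further factor $O(t)$. The vector field for $(I,\chi)$ is therefore $O(t^{-5})$ in $C^2$. By Gronwall's inequality, its time-$t$ map on $|I|\le H_0/t$ is $\mathrm{id}+O(t^{-4})$ in $C^2$.

Let $X=\Psi_t^{-1}\circ F\circ\Psi_0$ and $X_0(I,\phi)=(I,\phi+t\omega(I))$. It follows that $X-X_0=O(t^{-3})$ in $C^2$. Consequently,
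\[
X\circ X_0^{-1}=\mathrm{id}+O(t^{-1})\quad\text{in }C^2 .
\]
Relation \eqref{eq:layer} now holds exactly on $|I|\le H_0/t$, with
\[
\Phi_0=\Psi_0,\qquad\Phi_1=\Psi_t\circ X\circ X_0^{-1},\qquad\Lambda=t\omega .
\]
For all sufficiently large $t$, this is a $(K,\tau)$-layer that does not contain $x_*$. Here $\tau=t|\omega'(0)|/2$, and $K$ is independent of both $t$ and $H_0$. Take $C$ from Theorem~\ref{thm:main}, and choose $H_0=4C^2/|\omega'(0)|$. Then $\delta=H_0/t$, and parts (2) and (3) apply at $I=0$. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

We use the subdivision method of Yomdin \cite{Yomdin}. It has been applied to tangent directions of surface maps in, e.g., \cite{BCS}. Here it has to control the entire polar factor, for which we use the following lemma.

\begin{lem}\label{lem:var}
Let $r\ge2$, and let $A:[0,1]\to GL^+(n)$ be a $C^r$ curve with $\|A\|,\|A^{-1}\|\le M$. Then
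\[
\int_0^1|(\Pi\circ A)'|\,ds\le C_{n,r}\Big(1+\big(M^3\sup\|A^{(r)}\|\big)^{1/r}\Big).
\]
\end{lem}

\begin{proof}
Along a straight line $A+sE$, formula \eqref{eq:sylv} gives $\|\Omega\|\le C\|A^{-1}\|\|E\|$ and $\|\Omega U\|\le C\|E\|$. Hence $\|U'\|\le C\|E\|$. Differentiating the first identity in \eqref{eq:sylv} then gives $\|\Omega'\|\le C\|A^{-1}\|^2\|E\|^2$. Thus
\begin{equation}\label{eq:DPi}
\|\nabla\Pi(A)\|\le C\|A^{-1}\|,\qquad\|\nabla^2\Pi(A)\|\le C\|A^{-1}\|^2 .
\end{equation}

After subdividing $[0,1]$ into equal parts and rescaling, it suffices to bound the integral by a constant when $\sup\|A^{(r)}\|\le M^{-3}/2$. Let $Y$ be the Taylor polynomial of $A$ of degree $r-1$. Then $\|A-Y\|$ and $\|A'-Y'\|$ are at most $M^{-3}/2$. Every matrix on the segment from $A(s)$ to $Y(s)$ has an inverse of norm at most $2M$. Also, $\|Y'\|\le CM$ by the equivalence of norms on polynomials. Now \eqref{eq:DPi} gives
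\[
\|(\Pi\circ A)'-(\Pi\circ Y)'\|\le C(M\cdot M^{-3}+M^2\cdot M^{-3}\cdot M)\le C .
\]

The sets $\{s\in[0,1]:\Pi(Y(s))_{ij}=c\}$ form a semi-algebraic family, parametrized by $c$ and the coefficients of $Y$. The number of connected components in such a family is uniformly bounded \cite[Section 9.3]{BCR}. Each entry of $\Pi\circ Y$ thus takes almost every value in $[-1,1]$ at most $C_{n,r}$ times. Its total variation is therefore at most $2C_{n,r}$.
\end{proof}

Set $t_0=0$ and $L_0=\sup\|\nabla u\|$. Fix an integer $r\ge2$ and a time step $T$, both to be chosen below. Write $F=f_N\circ\dots\circ f_1$, where $N=\lceil t/T\rceil$ and each $f_k$ is a flow map over a time of at most $T$. Then
\[
\|\nabla f_k\|,\ \|(\nabla f_k)^{-1}\|\le\kappa:=e^{L_0T}.
\]
The derivatives of $f_k$ of orders $2,\dots,r+1$ are bounded uniformly in $k$. In what follows, $C$ may depend on $u,n,r,T$ and $B$, but not on $t$.

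Let $g_0:[0,1]\to\overline B$ be an affine parametrization of a chord. Put $g_k=f_k\circ g_{k-1}$, and let $\ell_k$ be the length of $g_k$. For a small $\delta\in(0,1]$, call an interval $J\subset[0,1]$ \emph{$k$-good} if
\[
|J|^j\sup_J|g_i^{(j)}|\le\delta\qquad\text{for }1\le j\le r,\quad0\le i\le k .
\]
Subintervals of $k$-good intervals are $k$-good. We construct partitions of $[0,1]$ into $m_k$ such intervals, starting with $m_0\le1+\operatorname{diam}(B)/\delta$. We use the inequality
\begin{equation}\label{eq:interp}
\max_{1\le j\le r}\sup_{[0,1]}|g^{(j)}|\le c_r\Big(\int_0^1|g'|+\sup_{[0,1]}|g^{(r)}|\Big),
\end{equation}
where $c_r\ge1$ depends only on $n$ and $r$. It follows from Taylor's formula and the equivalence of norms on polynomials.

Rescale a $k$-good interval to $[0,1]$. The chain rule gives
\[
|g_{k+1}^{(r)}|\le\kappa\delta+C\delta^2\le2\kappa\delta,
\]
provided that $\delta$ is fixed small enough. Cut the interval into $\lceil(2\kappa)^{1/r}\rceil\le4\kappa^{1/r}$ equal pieces. On each rescaled piece, $|g_{k+1}^{(r)}|\le\delta$. If $g_{k+1}$ has length $\ell$ on such a piece, cut that piece into $\lceil c_r(1+\ell/\delta)\rceil$ equal parts. These parts are $(k+1)$-good by \eqref{eq:interp}. Summing over the pieces gives
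\[
m_{k+1}\le4(c_r+1)\kappa^{1/r}m_k+c_r\ell_{k+1}/\delta,
\]
and hence
\begin{equation}\label{eq:count}
m_N\le C(4c_r+4)^N\kappa^{N/r}\Big(1+\sum_{k=1}^N\ell_k\Big).
\end{equation}

On a rescaled $N$-good interval, $A=\nabla F\circ g_0$ is the product of the $N$ factors $\nabla f_k\circ g_{k-1}$. Each factor has norm at most $\kappa$, and its derivatives of orders $1,\dots,r$ are bounded by $C$. The Leibniz rule gives $\|A^{(r)}\|\le CN^r\kappa^N$. By Lemma~\ref{lem:var} with $M=\kappa^N$, the variation of $R$ on this interval is at most $CN\kappa^{4N/r}$. Together with \eqref{eq:count}, this yields
\[
\int_0^1|(R\circ g_0)'|\,ds\le CN(4c_r+4)^N\kappa^{5N/r}\Big(1+\sum_{k=1}^N\ell_k\Big).
\]

Integrate this bound over all chords of $B$ parallel to a coordinate axis, and sum over the axes. By Fubini's theorem, the integral of each $\ell_k$ is at most $\sup_{s\le t}S(s)$. Since $N\le t/T+1$, we obtain
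\[
V(t)\le C(1+t)^2\exp\left[\Big(\frac{\log(4c_r+4)}T+\frac{5L_0}r\Big)t\right]\sup_{s\le t}\,(1+S(s)).
\]
Choose first $r$, and then $T$, so that each of the two fractions is smaller than $\beta/4$. This proves \eqref{eq:upper}. \qed

\end{appendices}

\end{document}
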